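# A mean value proof that steady Navier–Stokes flows on the hyperbolic plane vanish at infinity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chan, Chen and Czubak proved that a steady Navier–Stokes flow with finite Dirichlet integral in an exterior domain of the hyperbolic plane tends to zero at infinity. We give a short proof that uses only calculus in polar coordinates and Parseval's identity on one circle. An exact mean value formula expresses the velocity at a point without the pressure, and the holonomy of a geodesic circle bounds each term by the local Dirichlet integral. No elliptic estimate or Sobolev inequality is needed.

## 1. Introduction

Let $\mathbb H=\mathbb H^2(-a^2)$ be the hyperbolic plane of curvature $-a^2$, where $a>0$, with metric $g$. Write $B_x(r)$ for the open geodesic disc. Fix a point $O$, let $\rho$ be the distance from $O$, and put $\Omega(L)=\{\rho>L\}$. We identify vector fields with 1-forms. The steady Navier–Stokes equations are

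$$
-2\operatorname{div}\operatorname{Def}v+\nabla_vv+\nabla P=0,\qquad \operatorname{div}v=0, \tag{NS}
$$

where $(\operatorname{Def}v)_{ij}=\frac12(\nabla_iv_j+\nabla_jv_i)$.

The following is the main theorem of [1].

**Theorem A** (Chan–Chen–Czubak [1, Theorem 1.1]). *Let $R_0>0$, and let $(v,P)$ be a smooth solution of (NS) on $\Omega(R_0)$ with $\int_{\Omega(R_0)}|\nabla v|^2<\infty$. Then, for each fixed $r_0>0$,*

$$
\lim_{\rho(x)\to\infty}\|v\|_{L^\infty(B_x(r_0))}=0 .
$$

There is no boundary condition and no smallness assumption. In [1] the radius is $r_0=\frac1a\log\frac{1+3e^a}{3+e^a}$, but its value does not matter.

### The known proof

The only earlier proof I know is the original one [1, Sections 3–4 and Appendix A]. It has three stages.

1. The Bochner–Weitzenböck formula and cutoff functions give $v\in L^2$ near infinity, following [2].
2. The hyperbolic Ladyzhenskaya inequality gives $\nabla_vv\in L^{4/3}$ near infinity.
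3. A local $L^\infty$ bound is proved for the Stokes system with force in $L^{4/3}$. This stage transfers the system to the Poincaré disc and estimates the pressure through a negative Sobolev norm. It then applies the Cattabriga–Solonnikov estimate and the Sobolev and Morrey embeddings.

That argument can be shortened by not tracking constants, but it still rests on the $L^p$ regularity theory of the Stokes system.

### What is new

We replace all three stages by a direct proof of an explicit local inequality.

**Theorem B.** *Let $(v,P)$ be a smooth solution of (NS) on $B_x(1/a)$, and let $E=\|\nabla v\|_{L^2(B_x(1/a))}$. Then*

$$
|v(x)|\le 4E+\frac7a\,E^2 .
$$

**Proof of Theorem A from Theorem B.** Put $L=\rho(x)-r_0-1/a$, and suppose $L>R_0$. For every $y\in B_x(r_0)$, the disc $B_y(1/a)$ lies in $\Omega(L)$. Hence $|v(y)|\le4\varepsilon+7\varepsilon^2/a$, where $\varepsilon=\|\nabla v\|_{L^2(\Omega(L))}$. The Dirichlet integral is finite, so $\varepsilon\to0$ as $\rho(x)\to\infty$. ∎

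Section 2 proves Theorem B in full. To my knowledge, Theorem B and the mean value formula (4) behind it are new. Section 3, which is not needed for Theorem A, recovers the remaining results of [1].

### Sources of the ideas

Mean value formulas are classical in Euclidean linear elasticity [5], and Constantin [4] gave such formulas for the pressure of an incompressible flow. Averaging the equations over circles, choosing a good circle, and the logarithmic bound in Step 2 are standard in the planar theory of Gilbarg and Weinberger [6]. The Fourier argument on a circle with nontrivial holonomy is the one Laptev and Weidl [7] used for magnetic Hardy inequalities; see also [3, Section 3]. Here the Levi-Civita connection plays the role of the magnetic potential.

## 2. Proof of Theorem B

Since $\operatorname{div}v=0$, the first equation in (NS) says that the symmetric tensor

$$
T=2\operatorname{Def}v-v\otimes v-Pg
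$$

is divergence free.

Replace $g$ by $a^2g$ and $P$ by $P/a^2$, keeping the 1-form $v$. This leaves the connection and $T$ unchanged, and it divides both $|v(x)|$ and $E$ by $a$. So we may assume $a=1$. We may also assume $E<\infty$.

Take geodesic polar coordinates $(r,\theta)$ about $x$, with $\theta=0$ in the direction of $v(x)$ if $v(x)\neq0$. Write

$$
s=\sinh r,\qquad c=\cosh r .
$$

The metric is $dr^2+s^2d\theta^2$. The orthonormal frame $e_1=\partial_r$, $e_2=s^{-1}\partial_\theta$ satisfies

$$
\nabla_{\partial_r}e_1=\nabla_{\partial_r}e_2=0,\qquad \nabla_{\partial_\theta}e_1=c\,e_2,\qquad \nabla_{\partial_\theta}e_2=-c\,e_1. \tag{1}
$$

Subscripts $1,2$ denote components in this frame. All $\theta$-integrals are over $[0,2\pi]$, and we put

$$
\|f\|_r=\Big(\int|f(r,\theta)|^2\,d\theta\Big)^{1/2}.
$$

In particular, $E^2=\int_0^1\|\nabla v\|_r^2\,s\,dr$.

### Step 1. A mean value formula

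We have $s\operatorname{div}(pe_1+qe_2)=\partial_r(sp)+\partial_\theta q$ and

$$
(\operatorname{div}T)_j=\operatorname{div}(T_{1j}e_1+T_{2j}e_2)-\sum_iT(e_i,\nabla_{e_i}e_j).
$$

By (1), the equation $\operatorname{div}T=0$ therefore reads

$$
\partial_r(sT_{11})+\partial_\theta T_{12}-cT_{22}=0,\qquad
\partial_r(sT_{12})+\partial_\theta T_{22}+cT_{12}=0 .
$$

Define three functions of $r$:

$$
X=\int T_{11}\cos\theta\,d\theta,\qquad Y=\int T_{22}\cos\theta\,d\theta,\qquad Z=\int T_{12}\sin\theta\,d\theta .
$$

They are bounded as $r\to0$, because $T$ is smooth at $x$. Integrating the first equation against $\cos\theta$ and the second against $\sin\theta$ gives

$$
(sX)'=cY-Z,\qquad (sZ)'=Y-cZ. \tag{2}
$$

Hence

$$
(sX-c\,sZ)'=(cY-Z)-s^2Z-c(Y-cZ)=(c^2-s^2-1)Z=0 .
$$

Since $sX-c\,sZ\to0$ as $r\to0$, we get $X=cZ$. The second equation in (2) becomes

$$
X-Y=-(sZ)'. \tag{3}
$$

The pressure appears on neither side of (3). Indeed, $\operatorname{Def}v$ has trace $\operatorname{div}v=0$, and $(\operatorname{Def}v)_{11}=\partial_rv_1$ by (1). Thus

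$$
T_{11}-T_{22}=4\,\partial_rv_1+v_2^2-v_1^2,\qquad T_{12}=2(\operatorname{Def}v)_{12}-v_1v_2 .
$$

Now integrate (3) from $0$ to $R<1$. As $r\to0$, we have $v_1\to|v(x)|\cos\theta$ uniformly in $\theta$. We obtain

$$
\begin{aligned}
4\pi|v(x)|={}&\int\Big[4v_1\cos\theta+s\big(2(\operatorname{Def}v)_{12}-v_1v_2\big)\sin\theta\Big]_{r=R}\,d\theta\\
&+\int_0^R\!\!\int(v_2^2-v_1^2)\cos\theta\,d\theta\,dr .
\end{aligned}\tag{4}
$$

Here $s<\sinh1<\sqrt2$, $\;2|(\operatorname{Def}v)_{12}|\le\sqrt2\,|\nabla v|$, and $|v_1v_2|\le\frac12|v|^2$. So Cauchy–Schwarz gives

$$
4\pi|v(x)|\le\sqrt\pi\,\big(4\|v\|_R+2\|\nabla v\|_R\big)+\|v\|_R^2+\int_0^R\|v\|_r^2\,dr. \tag{5}
$$

### Step 2. A good circle

This step does not use (NS). Put $w=v_1+iv_2$. By (1),

$$
|\nabla v|^2=|\partial_rw|^2+s^{-2}\,|\partial_\theta w+icw|^2. \tag{6}
$$

The radii with $\frac54\le c\le\frac32$ form a closed interval inside $(0,1)$, on which $\int s\,dr=\frac14$. So this interval contains a radius $R$ with

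$$
\|\nabla v\|_R\le2E. \tag{7}
$$

On the circle $r=R$, the operator $\partial_\theta+ic$ multiplies $e^{ik\theta}$ by $i(k+c)$, and $|k+c|\ge c-1$ for every integer $k$. Also $s^2/(c-1)^2=(c+1)/(c-1)\le9$ there. Parseval's identity and (6) give

$$
\|v\|_R\le\frac{\|\partial_\theta w+icw\|_R}{c-1}\le\frac{s}{c-1}\,\|\nabla v\|_R\le6E. \tag{8}
$$

For $0<r<R$, integrate $\partial_rw$ along the radii. By (6), Cauchy–Schwarz and $\sinh t\ge t$,

$$
\|v\|_r\le\|v\|_R+\int_r^R\|\nabla v\|_t\,dt
\le6E+E\Big(\int_r^R\frac{dt}{\sinh t}\Big)^{1/2}
\le E\Big(6+\sqrt{\log(1/r)}\Big).
$$

Since $\int_0^1\log(1/r)\,dr=1$, the triangle inequality in $L^2(0,1)$ gives

$$
\int_0^R\|v\|_r^2\,dr\le49E^2. \tag{9}
$$

Inserting (7), (8) and (9) into (5) yields

$$
4\pi|v(x)|\le28\sqrt\pi\,E+85E^2 .
$$

As $7/\sqrt\pi<4$ and $85/(4\pi)<7$, we conclude that $|v(x)|\le4E+7E^2$. This proves Theorem B, and with it Theorem A. ∎

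**Remarks.**

1. The relation $X=cZ$ is conservation of momentum. It says that $T(K,\cdot)$ has zero flux through each circle, where $K=\cos\theta\,e_1-c\sin\theta\,e_2$ is the Killing field of a hyperbolic translation.
2. Curvature is essential only in (8). In the Euclidean plane the same computations hold with $s=r$ and $c=1$, but then $\partial_\theta+ic$ has a kernel, which corresponds to the constant flows. In the hyperbolic plane, parallel transport around our circle rotates vectors by the angle $2\pi(c-1)\in[\pi/2,\pi]$. So no nonzero field along that circle is parallel.

## 3. The other results of [1]

Let $v$ be as in Theorem A, and let $R_1>R_0$.

### Boundedness

By Theorem A and continuity, $M=\sup_{\Omega(R_1)}|v|$ is finite. This is [1, Corollary 1.2].

### Vorticity

Let $\omega=*dv$. Theorem 1.3 of [1] is the case of the next statement in which $\delta$ is half the largest permitted value. We use the same barrier as [1]. Making the comparison in $L^2$ removes the need for the preliminary $H^1$ and pointwise estimates on $\omega$ in [1, Sections 5.1–5.2].

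**Corollary C.** *If $\delta>0$ and $\delta^2+(M-a)\delta\le2a^2$, then on $\Omega(R_1)$*

$$
|\omega|\le b:=e^{-\delta(\rho-R_1)}\max_{\rho=R_1}|\omega| .
$$

*Proof.* For divergence-free $v$, the Ricci identity gives $-2\operatorname{div}\operatorname{Def}v=d^*dv+2a^2v$. Also $\nabla_vv=\frac12d|v|^2+\iota_vdv$. Applying $*d$ to (NS) therefore gives

$$
\mathcal L\omega:=-\Delta\omega+v\cdot\nabla\omega+2a^2\omega=0 .
$$

Since $\Delta\rho=a\coth(a\rho)\ge a$, we have $\mathcal Lb\ge(-\delta^2+a\delta-M\delta+2a^2)\,b\ge0$.

Fix a sign and put $u=(\pm\omega-b)_+$. This function is locally Lipschitz on $\{\rho\ge R_1\}$ and vanishes on $\{\rho=R_1\}$. It lies in $L^2(\Omega(R_1))$, because $0\le u\le|\omega|\le\sqrt2\,|\nabla v|$.

Choose a compactly supported Lipschitz function $\eta$ with $0\le\eta\le1$, $\eta=1$ on $B_O(L)$, and $|\nabla\eta|\le1/L$. Multiply $\mathcal L(\pm\omega-b)\le0$ by $\eta^2u$ and integrate by parts over $\Omega(R_1)$, using $\operatorname{div}v=0$. The result is

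$$
\int|\nabla(\eta u)|^2+2a^2\int\eta^2u^2
\le\int u^2\big(|\nabla\eta|^2+\eta\,v\cdot\nabla\eta\big)
\le\Big(\frac1{L^2}+\frac ML\Big)\int u^2 .
$$

Letting $L\to\infty$ gives $u=0$. ∎

### Pressure

Theorem 1.4 of [1] says that $P$ need not have a limit at infinity. Here is an explicit instance of the potential flows used there. By scaling, take $a=1$, and use polar coordinates about $O$.

The function $F=\tanh(r/2)\cos\theta$ is a Cartesian coordinate of the Poincaré disc, so it is smooth and harmonic. By the two identities at the start of the last proof,

$$
v=dF,\qquad P=-2F-\tfrac12|v|^2
$$

solves (NS) on $\mathbb H$. For this flow $w=e^{-i\theta}/(1+c)$. By (6), $|\nabla v|^2=2s^2/(1+c)^4$, which is integrable against $s\,dr\,d\theta$. But $P\to-2\cos\theta$ as $r\to\infty$, so $P$ has no limit.

This flow also gives a check on (4). Here $|v(O)|=\frac12$ and $(\operatorname{Def}v)_{12}=s\sin\theta/(1+c)^2$, and the quadratic terms integrate to zero. The right side of (4) is

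$$
\frac{4\pi}{1+c}+\frac{2\pi s^2}{(1+c)^2}=2\pi=4\pi|v(O)| .
$$
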